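# Groupoid sheaves are quantale-valued sets: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Resende proved that the classifying topos $BG$ of a localic étale groupoid $G$ is equivalent to the category of sets valued in the quantale $\mathcal O(G)$, and to the category of maps of complete Hilbert $\mathcal O(G)$-modules. We give a short direct proof. A matrix over $\mathcal O(G)$ is an invariant open relation between free $G$-locales, so an $\mathcal O(G)$-set is a presentation of a $G$-sheaf by generators and relations. The proof uses no structure theory of quantales. With one more lemma, it proves the equivalences for every open localic groupoid.

## 1. Introduction

### The theorem

Let $Q$ be an involutive quantale, not necessarily unital. Matrices over $Q$ have product $(MN)_{ik}=\bigvee_j M_{ij}N_{jk}$ and adjoint $(M^*)_{ij}=(M_{ji})^*$.

A *$Q$-set* is a square matrix $A$, indexed by any set, with $A=A^*=AA$. An arrow $A\to B$ in the category $\mathbf{Rel}(Q)$ is a matrix $M$ with $BM=M=MA$. The identity of $A$ is $A$ itself.

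In a category with ordered hom-sets and an involution, a *map* is an arrow $M$ with $MM^*\le \mathrm{id}$ and $\mathrm{id}\le M^*M$. We put $\mathbf{Set}(Q)=\mathrm{Map}(\mathbf{Rel}(Q))$. The category $Q\text{-}\mathbf{HMB}$ of complete Hilbert modules is recalled in §4.

**Theorem A** (Resende [14]). *Let $G$ be a localic étale groupoid and $Q=\mathcal O(G)$. Then*
$$BG\;\simeq\;\mathbf{Set}(Q)\;\simeq\;\mathrm{Map}(Q\text{-}\mathbf{HMB}).$$
*In particular, $\mathbf{Set}(Q)$ is a Grothendieck topos, and indeed an étendue.*

### Previous work

The proof in [14] first characterizes $G$-locales as quantale modules. It then shows that the modules coming from sheaves are exactly the complete Hilbert modules, compares the two kinds of morphism, and passes from Hilbert modules to matrices. It relies on:

- the theory of supports, partial units and inverse quantal frames [13];
- the description of sheaves on a locale as Hilbert modules [15];
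- results of Heymans and Stubbe on Hilbert sections and on uniqueness of inner products [3].

This is the only proof I know of in the literature. Quijano and Resende later gave a closed formula for the inner product [11, Theorem 3.6]. Heymans and Stubbe [4] proved by other means that $\mathbf{Set}(Q)$ is a topos, but they quote [14] to identify it with $BG$. Beyond the étale case, Quijano and Resende [12] describe $BG$ for *étale-covered* groupoids, using Hilbert modules over the quantale of an auxiliary étale groupoid.

There is also a general theorem that recovers a Grothendieck topos from the quantale of relations on a bound [1, 10, 4]; see Henry [2, §3.4]. I take from that theory the idea of presenting objects by symmetric idempotents, but I use none of its results. For étale $G$, one could deduce Theorem A from that theorem together with Lemmas 2 and 3(a) below. This deduction may be known to experts. The direct argument replaces the general theorem by a few lines.

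### What is new

The first contribution is the proof of $BG\simeq\mathbf{Set}(Q)$ in §3, which consists of three short lemmas and a matrix calculation. It needs no supports, partial units, modular law, quantale modules or inner products. It does not use the fact that $BG$ is a topos. Its only inputs are the standard facts about locales in §2, none of which mentions groupoids or quantales.

The second contribution is that the proof uses étaleness only once, and that use can be removed (§5).

**Theorem B.** *The equivalences $BG\simeq\mathbf{Set}(\mathcal O(G))\simeq\mathrm{Map}(\mathcal O(G)\text{-}\mathbf{HMB})$ hold for every open localic groupoid $G$.*

As far as I know, Theorem B is new. It is not an instance of the theorem on bounds, because a quantale of relations on an object is unital, whereas $\mathcal O(G)$ is unital only when $G$ is étale [13].

The idea is already visible for a discrete group. If a $G$-set has generators $x_i$, put $A_{ij}=\{g: x_i=gx_j\}$. Then
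$$gx_i=hx_j\iff g^{-1}h\in A_{ij},$$
so the matrix $A$ lists the relations among the generators.

## 2. Conventions

### Locales

We identify an element of $\mathcal O(X)$ with the corresponding open sublocale of $X$, and write $f_!$ for direct image along an open map $f$. We use three standard facts; see [6, Chapter V] and [5, C1.3, C3.1].

- **(F1)** Open maps, open surjections and local homeomorphisms are stable under composition and pullback. A local homeomorphism $X\to L$ is open, and its diagonal is open in $X\times_LX$.
- **(F2)** An open surjection is the coequalizer of its kernel pair. In particular, a monic open surjection is invertible.
- **(F3)** Let $D\to L$ be a local homeomorphism, and let $A$ be an equivalence relation on $D$ that is open in $D\times_LD$. Then there are a local homeomorphism $X\to L$ and an open surjection $q:D\to X$ over $L$ with kernel pair $A$.

Fact (F3) is the usual quotient of a sheaf by an equivalence relation. For Theorem A, (F2) is needed only for epimorphisms of sheaves.

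We use point-set notation in the usual way, as in [9]. A *point* of $X$ is a map $x:T\to X$ from an arbitrary locale $T$, and $x\in U$ means that $x$ factors through $U$. Maps and opens are determined by their behaviour on such points.

A *cover* of $T$ is a family of open maps $c_k:T_k\to T$ whose images have join $T$. A statement about points holds *locally* if it holds after restriction along each member of some cover. Covers compose and pull back. The homomorphisms $c_k^*$ are jointly injective, so the statements $x\in U$ and $x=y$ hold as soon as they hold locally. For opens $U_i,U$ and an open map $f$, we therefore have
$$x\in\bigvee_i U_i\iff\text{locally, }x\in U_i\text{ for some }i,$$
$$y\in f_!U\iff\text{locally, }y=f(x)\text{ for some }x\in U.$$
For the forward implications, use respectively the cover by the opens $x^*U_i$ and the pullback of $U\to f_!U$ along $y$.

### Groupoids

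We follow the conventions of [14]. A localic groupoid $G$ has structure maps $d,r:G_1\to G_0$ and $u:G_0\to G_1$, and $gh$ is defined when $r(g)=d(h)$. It is *open* if $d$ is open, and *étale* if $d$ is a local homeomorphism. All groupoids below are open.

A *$G$-locale* is a locale $X$ with a map $p:X\to G_0$ and an associative, unital action. Here $gx$ is defined when $r(g)=p(x)$, and $p(gx)=d(g)$. We call $X$ *open* if $p$ is open, and a *$G$-sheaf* if $p$ is a local homeomorphism. The $G$-sheaves and the equivariant maps over $G_0$ form $BG$. We write $X\times_0Y$ for the fibre product over $G_0$.

Let $E$ be the open $G$-locale $G_1$, with $p=d$ and the action by left multiplication.

For any $G$-locale $X$, the isomorphism $(g,x)\mapsto(g,gx)$ identifies the action map with the projection $E\times_0X\to X$. So the action map is open. For $a\in\mathcal O(G_1)$ and $U\in\mathcal O(X)$, let $aU$ be the image under it of $\{(g,x):g\in a,\ x\in U\}$.

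The case $X=E$ is the multiplication of the quantale $Q=\mathcal O(G)$, whose underlying lattice is $\mathcal O(G_1)$. Its involution is $a^*=\{g:g^{-1}\in a\}$.

## 3. Proof that $\mathbf{Set}(Q)\simeq BG$

In this section $G$ is étale.

For open $G$-locales $X$ and $Y$, let $[X,Y]$ be the lattice of opens $R\subseteq X\times_0Y$ that are *invariant*: $x\,R\,y$ implies $gx\,R\,gy$. Let $R^*\in[Y,X]$ be the converse relation. For $S\in[Y,Z]$, define $RS\in[X,Z]$ by
$$x\,(RS)\,z\iff\text{locally, }x\,R\,y\text{ and }y\,S\,z\text{ for some }y.$$
This is the image of an open under the open projection $X\times_0Y\times_0Z\to X\times_0Z$.

As for relations between sets, this product is associative, preserves joins, and satisfies $(RS)^*=S^*R^*$. If $X$ is a sheaf, its diagonal $\Delta_X$ belongs to $[X,X]$ and is an identity. So the $G$-sheaves form a category $\mathbf{Rel}(G)$ whose arrows $X\to Y$ are the elements of $[Y,X]$.

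**Lemma 1.** *Taking graphs is an isomorphism $BG\cong\mathrm{Map}(\mathbf{Rel}(G))$.*

*Proof.* The graph of a map $f:X\to Y$ over $G_0$ is open, being a preimage of $\Delta_Y$. It is invariant exactly when $f$ is equivariant. Composition of maps corresponds to the product of graphs.

For $F\in[Y,X]$, the projection $\pi:F\to X$ is open. The inequality $FF^*\le\Delta_Y$ says that $\pi$ is monic, and $\Delta_X\le F^*F$ says that $\pi$ is surjective. By (F2), both hold exactly when $\pi$ is invertible, that is, when $F$ is a graph. ∎

**Lemma 2.** *For every open $G$-locale $X$, the formula*
$$g\;\widehat U\;x\iff g^{-1}x\in U$$
*defines an order isomorphism $U\mapsto\widehat U$ from $\mathcal O(X)$ to $[E,X]$. For $a\in Q=\mathcal O(E)$ we have $\widehat{aU}=\widehat a\,\widehat U$ and $\widehat{a^*}=(\widehat a)^*$.*

*Proof.* The relation $\widehat U$ is open, being a preimage of $U$. It is invariant because $(kg)^{-1}(kx)=g^{-1}x$.

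An invariant relation $R$ satisfies $g\,R\,x\iff u(r(g))\,R\,(g^{-1}x)$. Hence $R\mapsto\{x:u(p(x))\,R\,x\}$ is inverse to $U\mapsto\widehat U$. Both assignments are monotone.

Next, $g\,(\widehat a\,\widehat U)\,x$ says that locally there is $h$ with $g^{-1}h\in a$ and $h^{-1}x\in U$. Substituting $h=gk$, this says that locally $g^{-1}x=ky$ with $k\in a$ and $y\in U$. That is, $g^{-1}x\in aU$.

The last identity follows from $(g^{-1}h)^{-1}=h^{-1}g$. ∎

For a set $I$, let $E_I$ be the disjoint union of $I$ copies of $E$. A relation between disjoint unions is a matrix of relations between the summands, and such relations compose by matrix multiplication. So Lemma 2 gives an identification
$$[E_I,E_J]=\{I\times J\text{ matrices over }Q\}$$
that respects joins, products and adjoints. We use it from now on.

A *presentation* of a $G$-sheaf $X$ is a relation $S\in[E_I,X]$ with $S^*S=\Delta_X$. Its *matrix* is $A=SS^*$. This is a $Q$-set, since $A^*=A$ and $AA=S\Delta_XS^*=A$.

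**Lemma 3.**

(a) *Every $G$-sheaf has a presentation.*

(b) *Every $Q$-set is the matrix of a presentation of some $G$-sheaf.*

*Proof.* (a) Cover $X$ by opens $U_i$, $i\in I$, on each of which $p$ is monic. Let $S\in[E_I,X]$ have components $\widehat{U_i}$. Then $x\,(S^*S)\,y$ says that locally there are $i$ and $g$ with $g^{-1}x\in U_i$ and $g^{-1}y\in U_i$. These two points of $U_i$ both lie over $r(g)$, so they are equal, and hence $x=y$.

Conversely, every $x$ lies locally in some $U_i$. Taking $g=u(p(x))$ gives $x\,(S^*S)\,x$.

(b) A $Q$-set $A$ is an invariant, open, symmetric and transitive relation on some $E_I$. It is therefore an equivalence relation on the invariant open $D=\{z:z\,A\,z\}$. Since $G$ is étale, $D\to G_0$ is a local homeomorphism. Let $q:D\to X$ be the quotient given by (F3).

By invariance, $q(z)=q(w)$ implies $q(gz)=q(gw)$. So (F2), applied to the open surjection $(g,z)\mapsto(g,q(z))$, defines a map $(g,x)\mapsto gx$ with $g\,q(z)=q(gz)$. The action laws hold because every point of $X$ is locally of the form $q(z)$. Thus $X$ is a $G$-sheaf.

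Put $S=\{(z,x):z\in D,\ q(z)=x\}$. This is invariant, and it is open because $D$ and $\Delta_X$ are. We have $S^*S=\Delta_X$ because $q$ is an open surjection, and $SS^*=A$ because $A$ is the kernel pair of $q$. ∎

**The equivalence.** For each $Q$-set $A$, use Lemma 3(b) to choose a sheaf $X_A$ and a relation $S_A$ with
$$S_A^*S_A=\Delta,\qquad S_AS_A^*=A.$$
For $M:A\to B$ in $\mathbf{Rel}(Q)$ and $R:X_A\to X_B$ in $\mathbf{Rel}(G)$, put
$$\Phi(M)=S_B^*MS_A,\qquad \Psi(R)=S_BRS_A^*.$$
The two equations above give
$$B\,\Psi(R)=\Psi(R)=\Psi(R)A,\qquad \Psi\Phi(M)=BMA=M,\qquad \Phi\Psi(R)=R.$$
For $N:B\to C$ they also give
$$\Phi(N)\Phi(M)=S_C^*NBMS_A=\Phi(NM),\qquad \Phi(A)=\Delta.$$
So $A\mapsto X_A$, $M\mapsto\Phi(M)$ is a functor $\mathbf{Rel}(Q)\to\mathbf{Rel}(G)$. It is an order isomorphism on each hom-set, and it preserves $*$. It therefore restricts to a full and faithful functor between the categories of maps.

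By Lemma 3(a), any $G$-sheaf $X$ has a presentation $S$. Put $A=SS^*$ and $W=S^*S_A:X_A\to X$. Then
$$WW^*=S^*AS=\Delta,\qquad W^*W=S_A^*AS_A=\Delta,$$
so $W$ and $W^*$ are mutually inverse maps. The restricted functor is thus essentially surjective. With Lemma 1 we obtain
$$\mathbf{Set}(Q)\simeq\mathrm{Map}(\mathbf{Rel}(G))\cong BG.\qquad ∎$$

## 4. The remaining clauses of Theorem A

### Hilbert modules

The second equivalence is formal and holds for any involutive quantale $Q$. The construction below is that of [14, §4.2]. We verify it directly, so that nothing is quoted from that paper.

A *complete Hilbert $Q$-module* is a left $Q$-module $H$ with a pairing $\langle-,-\rangle:H\times H\to Q$ such that:

- the pairing preserves joins and the action in its first variable;
- $\langle x,y\rangle=\langle y,x\rangle^*$;
- there is a *Hilbert basis*, that is, a family $(s_i)$ with $x=\bigvee_i\langle x,s_i\rangle s_i$ for all $x$.

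The last condition makes the pairing non-degenerate. The arrows of $Q\text{-}\mathbf{HMB}$ are the module homomorphisms. The involution is determined by $\langle\varphi x,y\rangle=\langle x,\varphi^\dagger y\rangle$.

**Proposition 4.** $\mathbf{Set}(Q)\simeq\mathrm{Map}(Q\text{-}\mathbf{HMB})$.

*Proof.* For a $Q$-set $A$ indexed by $I$, let $H_A$ be the module of row vectors $v\in Q^I$ with $vA=v$, and put $\langle v,w\rangle=vw^*$. The rows $A_i$ of $A$ lie in $H_A$. They form a Hilbert basis, because $\langle v,A_i\rangle=v_i$ and $\bigvee_iv_iA_i=v$ for $v\in H_A$.

Send $M:A\to B$ to $\varphi_M:H_A\to H_B$, $v\mapsto vM^*$. This is functorial and preserves joins. It preserves the involution because $\langle vM^*,w\rangle=\langle v,wM\rangle$. It is faithful because $\varphi_M(A_i)$ is the $i$th row of $M^*$.

To see that it is full, take a homomorphism $\varphi:H_A\to H_B$, and let $N$ be the matrix with rows $\varphi(A_i)$. Then $NB=N$, and $\varphi(v)=\bigvee_i v_i\varphi(A_i)=vN$ for all $v\in H_A$. Taking $v=A_i$ gives $AN=N$. So $\varphi=\varphi_{N^*}$. The functor is therefore an order isomorphism on hom-sets, and it restricts to a full and faithful functor on maps.

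Finally, let $H$ have Hilbert basis $(s_i)$. Put $A_{ij}=\langle s_i,s_j\rangle$ and $c(x)=(\langle x,s_i\rangle)_i$. Expanding $x$ in the basis gives
$$\langle x,y\rangle=c(x)c(y)^*.$$
Taking $y=s_j$ gives $c(x)=c(x)A$, and then taking $x=s_i$ gives $A=AA$. Also $A=A^*$. So $A$ is a $Q$-set, and $c:H\to H_A$ is a homomorphism preserving the pairing. Its inverse is $v\mapsto\bigvee_iv_is_i$. Hence $c^\dagger=c^{-1}$, and $c$ is an isomorphism in the category of maps. ∎

### The topos property

It is classical that $BG$ is a Grothendieck topos for every localic groupoid $G$, and an étendue when $G$ is étale [6, Chapter VIII], [9]. Exactly as in [14], the last sentence of Theorem A follows by transporting these properties along the equivalence. This completes the proof of Theorem A. ∎

**Remark.** The proof also identifies the Hilbert module of a sheaf. If $S$ presents $X$ with matrix $A$, then $v\mapsto vS$ is a module isomorphism
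$$H_A\cong[E,X]\cong\mathcal O(X),$$
with inverse $R\mapsto RS^*$. Since $vw^*=(vS)(wS)^*$, the inner product on $\mathcal O(X)$ satisfies $\widehat{\langle U,V\rangle}=\widehat U\,(\widehat V)^*$. Explicitly,
$$g\in\langle U,V\rangle\iff\text{locally, }gy\in U\text{ for some }y\in V.$$
A morphism $f$ with graph $F$ acts by $\widehat U\mapsto\widehat UF^*=\widehat{f_!U}$. So the equivalence $BG\simeq\mathrm{Map}(Q\text{-}\mathbf{HMB})$ is $X\mapsto\mathcal O(X)$, $f\mapsto f_!$, as in [14].

## 5. Open groupoids

This section is not needed for Theorem A.

In the proofs of the two equivalences, we used more than the openness of $G$ at only one place: to apply (F3) to $D\to G_0$ in Lemma 3(b). For an open groupoid this map is still open. So Theorem B follows from the next lemma.

Quotients of this kind are familiar. Moerdijk uses them to construct generators of $BG$ [9], and Kock [7] treats more general equivalence relations on locales. We include a proof.

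**Lemma 5.** *Fact (F3) remains true when $p:D\to L$ is only assumed to be open.*

*Proof.* Call an open $U\subseteq D$ *small* if $U\times_LU\le A$. The open $A$ is a join of rectangles $U\times_LV$. Pulling back along the diagonal, which factors through $A$, shows that the corresponding opens $U\wedge V$ cover $D$. Each of them is small. So the small opens cover $D$.

For small $U$ and $V$, put $b_U=p_!U$. Let $b_{UV}\le b_U\wedge b_V$ be the image of $A\wedge(U\times_LV)$ under the open map $D\times_LD\to L$. If $z\in U$ and $w\in V$ lie over the same point $t$ of $L$, then
$$t\in b_{UV}\iff z\,A\,w.\tag{1}$$
The implication from right to left is clear. Conversely, suppose $t\in b_{UV}$. Locally there are $z'\in U$ and $w'\in V$ over $t$ with $z'A\,w'$. Smallness gives $z\,A\,z'$ and $w'A\,w$, so $z\,A\,w$.

Every point of $b_U$ lifts locally to $U$. Hence, by (1), the opens $b_{UV}$ form an equivalence relation on the sheaf $\coprod_Ub_U\to L$. By (F3), there are a local homeomorphism $X\to L$ and jointly surjective open maps $\sigma_U:b_U\to X$ over $L$ such that
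$$\sigma_U(t)=\sigma_V(t)\iff t\in b_{UV}\qquad(t\in b_U\wedge b_V).$$

By (1) with $z=w$, the maps $\sigma_U\circ p:U\to X$ agree on overlaps. They are open and jointly surjective, so they glue to an open surjection $q:D\to X$ over $L$. Every point of $D$ lies locally in a small open, so (1) shows that the kernel pair of $q$ is $A$. ∎

This proves Theorem B.

Joyal and Tierney showed that every Grothendieck topos is equivalent to $BG$ for some open localic groupoid $G$, and that $G$ may be taken étale when the topos is an étendue ([6, §VIII.3]; see also [8]). This gives the following corollary, whose second sentence is the corollary drawn in [14].

**Corollary 6.** *Every Grothendieck topos is equivalent to $\mathbf{Set}(\mathcal O(G))$ for some open localic groupoid $G$. For an étendue, $G$ may be taken étale.*
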